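\documentclass[10pt]{article}
\usepackage[top=3cm,left=2.5cm,right=3cm,bottom=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cov}[1]{\xrightarrow{\;#1\;}}

\title{A short proof that expanding measures have the\\ nonuniform specification property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Oliveira's theorem that an expanding measure of a non-flat $C^1$ map has the nonuniform specification property. A small ball is followed along a typical orbit until it reaches a fixed size, and a single Birkhoff sum says how long this takes. Hyperbolic times and their nonlacunarity are not used, and the hypothesis of strong transitivity turns out to be unnecessary.

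The proof gives an explicit bound for the period. From it we read off the known estimate for the recurrence of balls and the approximation of the measure by periodic orbits.
\end{abstract}

\section{Introduction}

How long must a periodic orbit be if it is to follow a given piece of orbit? For a map $f$ of a compact Riemannian manifold $M$, this is a question about the periodic points in the \emph{dynamical ball}
\[
B_n(x,\epsilon)=\{y\in M:\ \dist(f^k(y),f^k(x))<\epsilon\ \text{ for } 0\le k\le n\}.
\]
On a mixing uniformly hyperbolic basic set, Bowen's \emph{specification property} \cite{Bo71} provides one whose period exceeds $n$ by an amount depending only on $\epsilon$. For hyperbolic measures of $C^{1+\alpha}$ diffeomorphisms, Katok's closing lemma \cite{Ka80} provides periodic points near those pieces of orbit that begin and end close together in a Pesin block.

Saussol, Troubetzkoy and Vaienti \cite{STV03} introduced a measure-theoretic form of specification in order to bound the \emph{Poincar\'e recurrence}
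\[
\tau(A)=\inf\{n\ge1:\ f^n(A)\cap A\ne\emptyset\}
\]
of small balls in terms of Lyapunov exponents. We recall it in the form used in \cite{Ol12}. A function $q:M\to[0,\infty)$ is \emph{$\eta$-slowly varying} if $q\circ f\le e^\eta q$. It defines the \emph{nonuniform dynamical balls}
\[
\widetilde B_n(x,\epsilon,q)=\{y\in M:\ \dist(f^k(y),f^k(x))<\epsilon\, q(f^k(x))^{-2}\ \text{ for } 0\le k\le n\},
\]
where $0^{-2}=\infty$. An invariant probability $\mu$ has the \emph{nonuniform specification property} if, for $\mu$-almost every $x$, all $\epsilon,\eta>0$ and every $\eta$-slowly varying $q$, each $\widetilde B_n(x,\epsilon,q)$ contains a periodic point of period less than $n+K(n,x,\epsilon,\eta)$, where
\[
\lim_{\eta\to0}\,\limsup_{n\to\infty}\frac{K(n,x,\epsilon,\eta)}{n}=0 .
\]
As in the proof in \cite{Ol12}, $K$ may also depend on the number $q(x)$. This cannot be avoided, since all constants are slowly varying.

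Oliveira \cite{Ol12} established this property for non-flat $C^1$ maps and \emph{expanding} measures, which are the ergodic measures with only positive exponents on whose support $f$ is strongly transitive. We give a simpler proof, which needs no transitivity assumption. The definitions are collected in Section~\ref{s.prelim}.

\begin{maintheorem}\label{t.main}
Let $f:M\to M$ be a non-flat $C^1$ map, and let $\mu$ be an ergodic invariant probability whose smallest Lyapunov exponent $\lambda_1$ is positive. Then $\mu$ has the nonuniform specification property, with
\[
\limsup_{n\to\infty}\frac{K(n,x,\epsilon,\eta)}{n}\le\frac{2\eta}{\lambda_1}.
\]
In particular, the property holds for all expanding measures of $f$.
\end{maintheorem}

The set $\widetilde B_n(x,\epsilon,q)$ contains an ordinary dynamical ball whose radius is a constant times $e^{-2\eta n}$. So it is enough to prove an estimate for ordinary dynamical balls that is uniform in the length and the radius.

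\begin{maintheorem}\label{t.period}
Let $f$ and $\mu$ be as in Theorem~\ref{t.main}, and let $0<c<\lambda_1$. For $\mu$-almost every $x$ there is a constant $C$ with the following property. For all $n\ge0$ and $0<r\le1$ there are $p\in B_n(x,r)$ and an integer $T$ such that
\[
f^T(p)=p\qquad\text{and}\qquad n<T\le\frac{\lambda_1n+\log(1/r)}{c}+C .
\]
\end{maintheorem}

Two consequences drawn in \cite{Ol12} follow directly from this estimate.

\begin{corollary}\label{c.main}
Let $f$ and $\mu$ be as in Theorem~\ref{t.main}. Then
\[
\limsup_{r\to0}\frac{\tau(B(x,r))}{-\log r}\le\frac1{\lambda_1}\qquad\text{for $\mu$-almost every } x,
\]
and $\mu$ is a weak$^\star$ limit of invariant probabilities carried by periodic orbits.
\end{corollary}

Let us compare the argument with earlier ones. The proof in \cite{Ol12} passes to an iterate $f^\ell$ and checks nonuniform expansion and slow approximation to the critical set. It then obtains hyperbolic times from Pliss' lemma, following Alves, Bonatti and Viana \cite{ABV00}. A lemma of Pinheiro \cite{Pi11} makes the first hyperbolic time integrable, and the Borel--Cantelli lemma makes the sequence of hyperbolic times nonlacunary. Finally, two suitably spaced hyperbolic times are selected. Oliveira and Tian \cite{OT13}, who proved the analogous theorem for hyperbolic measures of diffeomorphisms, observed that Birkhoff's theorem can replace the Borel--Cantelli step. Varandas \cite{Va12} studied a related specification property, and Bilbao \cite{Bi21} carried the scheme of \cite{Ol12} over to random maps. In the $C^{1+\alpha}$ setting there is another route to periodic points, through the natural extension and Lyapunov norms; see Gelfert \cite{Ge10}.

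Here all of these steps are replaced by one observation. There is an integrable function $\psi$, with $\int\psi\,d\mu$ close to $\lambda_1$, whose Birkhoff sums under $f$ itself bound the growth of small balls from below (Lemma~\ref{l.growth}). It accounts both for the expansion and for the losses near the critical set. We start with a tiny ball at $x$, stop the first time it is large, and return to $x$ in bounded time (Lemma~\ref{l.return}). The only results we quote are the theorems of Birkhoff, Oseledets and Brouwer and the inverse function theorem.

Several ingredients are borrowed. The plan of growing to a fixed size, returning, and applying Brouwer's theorem is that of \cite{Ol12}, and our stopping time plays the part of a hyperbolic time. Cutting an orbit into long good blocks and single bad steps is familiar from proofs of the ergodic theorems \cite{KW82,St89}. Loops of coverings are standard in interval dynamics \cite{LY75}, and Lemma~\ref{l.lift} is the classical path-lifting argument of Hadamard (see \cite{Jo68}). The use of the determinant in Lemma~\ref{l.rho} appears in the proof of \cite[Theorem~3]{Ge10}. Joining the sets of a finite cover by ergodicity, as we do in Lemma~\ref{l.return}, is done for diffeomorphisms in \cite[Section~4]{OT13}.

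\section{Preliminaries}\label{s.prelim}

Throughout, $M$ is a compact connected Riemannian manifold without boundary, and $R>0$ is its injectivity radius. We write $B(y,r)$ for the open ball and $D(y,r)$ for the closed ball. For a linear map $A$, put $\mm(A)=\min_{\|v\|=1}\|Av\|$.

Let $f:M\to M$ be a $C^1$ map and $\mu$ an ergodic invariant probability. By Oseledets' theorem for maps that need not be invertible (see \cite{Ru79}), the smallest Lyapunov exponent $\lambda_1\in[-\infty,\infty)$ of $\mu$ satisfies
\begin{equation}\label{e.oseledets}
\lim_{n\to\infty}\frac1n\log\mm(Df^n(x))=\lambda_1\qquad\text{for $\mu$-almost every }x .
\end{equation}
In \cite{Ol12}, $\mu$ is called \emph{expanding} if $\lambda_1>0$ and if, for each open set $U$ meeting $\supp\mu$, finitely many of the sets $f^j(U)$ cover $\supp\mu$. We only assume $\lambda_1>0$.

The \emph{critical set} of $f$ is $\cC=\{y:\det Df(y)=0\}$. Put $d(y)=\min\{1,\dist(y,\cC)\}$, with $d\equiv1$ if $\cC$ is empty.

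\begin{definition}\label{d.nonflat}
We call $f$ \emph{non-flat} if there are $b\ge1$ and $\beta>0$ such that, for all $y\notin\cC$,
\[
\mm(Df(y))\ge b^{-1}d(y)^\beta\qquad\text{and}\qquad|\det Df(y)|\le b\,d(y)^\beta .
\]
\end{definition}

Up to the value of the constant, these are the lower bound in condition (1) and condition (3) of the definition in \cite{Ol12}. The other conditions imposed there are not needed, so our class of maps contains the one in that paper.

\begin{definition}
For $A,A'\subset M$ and $k\ge0$, we write $A\cov{k}A'$ if there is a continuous map $h:A'\to A$ such that $f^k\circ h$ is the identity of $A'$.
\end{definition}

This relation persists when $A$ is enlarged or $A'$ is reduced. Moreover, $A\cov{k}A'\cov{k'}A''$ implies $A\cov{k+k'}A''$.

\begin{remark}\label{r.loop}
Suppose that $A_0\cov{k_1}A_1\cov{k_2}\cdots\cov{k_u}A_u=A_0$, with maps $h_j:A_j\to A_{j-1}$, and that $A_0$ is a closed ball of radius less than $R$. By Brouwer's theorem, $h_1\circ\dots\circ h_u:A_0\to A_0$ has a fixed point $p$. Applying $f^{k_1},f^{k_2},\dots$ in turn gives
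\[
f^{k_1+\dots+k_j}(p)\in A_j\quad\text{for all }j,\qquad\text{and}\qquad f^{k_1+\dots+k_u}(p)=p .
\]
\end{remark}

\section{Positive Exponents and Growth of Balls}

From now on $f$ and $\mu$ are as in Theorem~\ref{t.main}. The first lemma turns a bound on the derivative into a covering.

\begin{lemma}\label{l.lift}
Let $a,r>0$ with $ar<R$. If $\mm(Df^k)\ge a$ on $D(y,r)$, then $D(y,r)\cov{k}D(f^k(y),ar)$.
\end{lemma}

\begin{proof}
The map $g=f^k$ is a local diffeomorphism near $D(y,r)$. For $w\in D(g(y),ar)$, let $\sigma_w:[0,1]\to M$ be the minimizing geodesic from $g(y)$ to $w$. Its speed is at most $ar<R$, so it is unique and depends continuously on $w$.

Lift $\sigma_w$ through $g$, starting at $y$. While the lift stays in $D(y,r)$, its speed is at most $r$. Hence a lift $[0,t)\to D(y,r)$ extends to the time $t$, with value in $D(y,tr)$, and if $t<1$ it can be continued inside $D(y,r)$. So the lift exists on $[0,1]$, and its endpoint $h(w)\in D(y,r)$ satisfies $g(h(w))=w$. Finitely many local inverses of $g$ suffice to lift $\sigma_w$, and the same ones lift $\sigma_{w'}$ for $w'$ near $w$. Thus $h$ is continuous.
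\end{proof}

The next lemma is the only place where non-flatness is used.

\begin{lemma}\label{l.rho}
We have $\mu(\cC)=0$. There is a continuous function $\rho:M\to[0,1]$, positive outside $\cC$, such that $\log\rho\in L^1(\mu)$ and $\mm(Df)\ge\rho(y)$ on $D(y,\rho(y))$ for every $y\notin\cC$.
\end{lemma}

\begin{proof}
The function $\log|\det Df|$ is bounded above, and $|\det Df^n|\ge\mm(Df^n)^{\dim M}$. By Birkhoff's theorem and \eqref{e.oseledets}, its integral is at least $\lambda_1\dim M>-\infty$. Hence $\mu(\cC)=0$, and the second inequality in Definition~\ref{d.nonflat} shows that $\log d$ is integrable.

Put $\rho=b^{-1}(d/2)^{\beta+1}$, so that $\rho\le d/2$. If $z\in D(y,\rho(y))$, then $d(z)\ge d(y)/2$, and therefore $\mm(Df(z))\ge b^{-1}(d(y)/2)^\beta\ge\rho(y)$.
\end{proof}

We come to the main lemma. For the function $\psi$ that it provides, we write $S_k=\sum_{j=0}^{k-1}\psi\circ f^j$.

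\begin{lemma}\label{l.growth}
Let $0<c<\lambda_1$. There are $\ell\ge1$, $0<\delta<\min\{1,R\}$ and an integrable function $\psi\le\lambda_1$ with $\int\psi\,d\mu>c$ such that the following holds. For each $y$ whose forward orbit avoids $\cC$, there is $k(y)\in\{1,\ell\}$ such that, with $k=k(y)$,
\[
D(y,r)\cov{k}D\big(f^{k}(y),\,re^{S_{k}(y)}\big)\qquad\text{for all }0<r\le\delta .
\]
\end{lemma}

\begin{proof}
Fix $\gamma\in(c,\lambda_1)$. For $\ell\ge1$ and $0<\delta<\min\{1,Re^{-\gamma\ell}\}$, consider the closed set
\[
G=\{y\in M:\ \mm(Df^\ell)\ge e^{\gamma\ell}\text{ on }D(y,\delta)\},
\]
and define
\[
\psi=\gamma\ \text{ on }G,\qquad \psi=2\log\rho\ \text{ on }M\setminus G .
\]
Then $\psi\le\gamma$ everywhere, and
\[
\int\psi\,d\mu=\gamma-\int_{M\setminus G}(\gamma-2\log\rho)\,d\mu .
\]
The last integrand is integrable and does not depend on $\ell$ or $\delta$. So $\int\psi\,d\mu>c$ as soon as $\mu(G)$ is close enough to $1$. We achieve this by taking first $\ell$ large and then $\delta$ small. Indeed, the measure of $\{\mm(Df^\ell)>e^{\gamma\ell}\}$ tends to $1$ by \eqref{e.oseledets}, and each point of this open set lies in $G$ once $\delta$ is small.

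Now let $0<r\le\delta$. If $y\in G$, put $k(y)=\ell$. Lemma~\ref{l.lift} gives $D(y,r)\cov{\ell}D(f^\ell(y),re^{\gamma\ell})$, which suffices because $S_\ell(y)\le\gamma\ell$. If $y\notin G$, put $k(y)=1$. Lemmas~\ref{l.lift} and~\ref{l.rho} give
\[
D(y,r)\supset D(y,r\rho(y))\cov{1}D\big(f(y),r\rho(y)^2\big),
\]
and $\rho(y)^2=e^{S_1(y)}$.
\end{proof}

It remains to get back from a large ball to a neighbourhood of the starting point. Ergodicity is enough for this.

\begin{lemma}\label{l.return}
Let $\delta>0$. For $\mu$-almost every $x$ there are $N\ge0$ and $0<\epsilon_0\le\delta$ such that each $y\in\supp\mu$ satisfies $D(y,\delta)\cov{i}D(x,\epsilon_0)$ for some $0\le i\le N$.
\end{lemma}

\begin{proof}
Given an open set $U$ with $\mu(U)>0$, let $W(U)$ be the union of all open sets $V$ such that $U\cov{i}V$ for some $i\ge0$. This set contains $U$. If $z\in V\setminus\cC$ for such a $V$, the inverse function theorem gives an open set $V'\ni f(z)$ with $V\cov{1}V'$. Hence $f(W(U)\setminus\cC)\subset W(U)$. Since $\mu(\cC)=0$ and $\mu$ is ergodic, $\mu(W(U))=1$.

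Cover $\supp\mu$ by finitely many open balls $U_j$ of radius $\delta/2$ centred in $\supp\mu$. Almost every $x$ lies in all the sets $W(U_j)$. For such $x$ there are integers $i_j\ge0$ and a common $\epsilon_0\in(0,\delta]$ with $U_j\cov{i_j}D(x,\epsilon_0)$ for all $j$. If $y\in\supp\mu$, then $D(y,\delta)$ contains some $U_j$, so we may take $N=\max_j i_j$.
\end{proof}

\section{Proof of Theorems~\ref{t.main} and~\ref{t.period}}

\begin{proof}[Proof of Theorem~\ref{t.period}]
Take $\ell$, $\delta$ and $\psi$ from Lemma~\ref{l.growth}, and put $L=\max\{1,\sup\|Df\|\}$. Almost every $x$ has its orbit in $\supp\mu\setminus\cC$ and admits $N$ and $\epsilon_0$ as in Lemma~\ref{l.return}. By Birkhoff's theorem, almost every $x$ also admits a constant $C_0$ such that
\begin{equation}\label{e.sums}
ck-C_0\le S_k(x)\le\lambda_1k\qquad\text{for all }k\ge0 .
\end{equation}
Fix a point $x$ with these properties. Cut its orbit at the times $t_0=0$ and $t_{j+1}=t_j+k(f^{t_j}(x))$, which are at most $\ell$ apart.

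Given $n\ge0$ and $0<r\le1$, define
\[
r_k=\epsilon_0L^{-\ell}r\,e^{S_k(x)-\lambda_1n}\qquad\text{and}\qquad D_k=D(f^k(x),r_k).
\]
By \eqref{e.sums}, $r_k\to\infty$ and
\begin{equation}\label{e.small}
r_k\le\epsilon_0L^{-\ell}r\le\epsilon_0\le\delta\qquad\text{for }0\le k\le n .
\end{equation}
Let $s$ be the first index with $r_{t_s}>\delta$. Then $t_s>n$ by \eqref{e.small}.

For $j<s$ we have $r_{t_j}\le\delta$, so Lemma~\ref{l.growth} leads from $D_{t_j}$ to $D_{t_{j+1}}$. Since $D_{t_s}\supset D(f^{t_s}(x),\delta)$ and $D_0\subset D(x,\epsilon_0)$, Lemma~\ref{l.return} leads from $D_{t_s}$ back to $D_0$ in some time $i\le N$. We have obtained a loop
\[
D_0\cov{t_1}D_{t_1}\cov{t_2-t_1}\cdots\cov{t_s-t_{s-1}}D_{t_s}\cov{i}D_0 .
\]
By Remark~\ref{r.loop}, there is a point $p$ with $f^{t_j}(p)\in D_{t_j}$ for $0\le j\le s$ and $f^T(p)=p$, where $T=t_s+i>n$.

To see that $p\in B_n(x,r)$, let $0\le k\le n$ and choose $j<s$ with $t_j\le k<t_{j+1}$. Since $f$ is $L$-Lipschitz, \eqref{e.small} gives
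\[
\dist(f^k(p),f^k(x))\le L^\ell r_{t_j}\le\epsilon_0r<r .
\]
Finally, $r_{t_{s-1}}\le\delta$ and the lower bound in \eqref{e.sums} give
\[
c\,t_{s-1}\le\lambda_1n+\log(1/r)+C_0+\log(\delta L^\ell/\epsilon_0).
\]
As $T\le t_{s-1}+\ell+N$, the required bound holds with a constant $C$ independent of $n$ and $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $x$ satisfy the conclusion of Theorem~\ref{t.period} for every rational $c\in(0,\lambda_1)$. Such points form a set of full measure that does not depend on $\epsilon$, $\eta$ or $q$. If $q$ is $\eta$-slowly varying, then $q(f^k(x))\le e^{\eta n}q(x)$ for $0\le k\le n$. Hence
\[
B_n(x,\epsilon_n)\subset\widetilde B_n(x,\epsilon,q),\qquad\text{where}\quad
\epsilon_n=\frac{\min\{1,\epsilon\}}{\max\{1,q(x)\}^2}\,e^{-2\eta n}.
\]
Let $P_n$ be the smallest period of a periodic point in $B_n(x,\epsilon_n)$, and put $K(n,x,\epsilon,\eta)=1+\max\{P_n-n,0\}$. Theorem~\ref{t.period} shows that $P_n$ is finite for every $n$ and that
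\[
\limsup_{n\to\infty}\frac{P_n}{n}\le\frac{\lambda_1+2\eta}{c}.
\]
Letting $c\to\lambda_1$, we get $\limsup_n K(n,x,\epsilon,\eta)/n\le2\eta/\lambda_1$, which tends to $0$ with $\eta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.main}]
Take $x$ as in the previous proof. Theorem~\ref{t.period} with $n=0$ gives $\tau(B(x,r))\le c^{-1}\log(1/r)+C$. Letting $r\to0$ and then $c\to\lambda_1$ proves the first claim.

For the second, assume also that $x$ is generic for $\mu$. Given $j\ge1$, choose a rational $c<\lambda_1$ with $\lambda_1/c<1+1/j$, and then a large $n_j\ge j$. We obtain a point $p_j\in B_{n_j}(x,1/j)$ fixed by $f^{T_j}$, with $n_j<T_j\le(1+2/j)n_j$. For continuous $\varphi$, the average of $\varphi$ over the orbit of $p_j$ then differs from $n_j^{-1}\sum_{k<n_j}\varphi(f^k(x))$ by a quantity that tends to $0$. So it converges to $\int\varphi\,d\mu$.
\end{proof}

\begin{remark}
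Both theorems also hold for every $C^{1+\alpha}$ map, $0<\alpha\le1$, with no condition on the critical set. Only the function $\rho$ of Lemma~\ref{l.rho} has to be changed. Let $H$ be an $\alpha$-H\"older constant of $\mm(Df)$. Put $\rho=\theta\,\mm(Df)^{1/\alpha}$, with $\theta>0$ so small that $H\theta^\alpha\le1/2$ and $\rho\le\min\{1,\mm(Df)/2\}$. On $D(y,\rho(y))$ we then have $\mm(Df)\ge\mm(Df(y))/2\ge\rho(y)$. The function $\log\rho$ is integrable because $\log|\det Df|$ is, and $|\det Df|\le\mm(Df)\|Df\|^{\dim M-1}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABV00} J.~F. Alves, C.~Bonatti and M.~Viana, SRB measures for partially hyperbolic systems whose central direction is mostly expanding, \emph{Invent. Math.} 140 (2000), 351--398.

\bibitem{Bi21} R.~A. Bilbao, Expanding measure has nonuniform specification property on random dynamical system, arXiv:2106.09099.

\bibitem{Bo71} R.~Bowen, Periodic points and measures for Axiom A diffeomorphisms, \emph{Trans. Amer. Math. Soc.} 154 (1971), 377--397.

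\bibitem{Ge10} K.~Gelfert, Repellers for non-uniformly expanding maps with singular or critical points, \emph{Bull. Braz. Math. Soc.} 41 (2010), 237--257. Numbering follows arXiv:1006.3203.

\bibitem{Jo68} F.~John, On quasi-isometric mappings, I, \emph{Comm. Pure Appl. Math.} 21 (1968), 77--110.

\bibitem{Ka80} A.~Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, \emph{Publ. Math. IH\'ES} 51 (1980), 137--173.

\bibitem{KW82} Y.~Katznelson and B.~Weiss, A simple proof of some ergodic theorems, \emph{Israel J. Math.} 42 (1982), 291--296.

\bibitem{LY75} T.-Y. Li and J.~A. Yorke, Period three implies chaos, \emph{Amer. Math. Monthly} 82 (1975), 985--992.

\bibitem{Ol12} K.~Oliveira, Every expanding measure has the nonuniform specification property, \emph{Proc. Amer. Math. Soc.} 140 (2012), 1309--1320. Our description follows arXiv:1007.1449.

\bibitem{OT13} K.~Oliveira and X.~Tian, Non-uniform hyperbolicity and non-uniform specification, \emph{Trans. Amer. Math. Soc.} 365 (2013), 4371--4392. Numbering follows arXiv:1102.1652.

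\bibitem{Pi11} V.~Pinheiro, Expanding measures, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 889--939.

\bibitem{Ru79} D.~Ruelle, Ergodic theory of differentiable dynamical systems, \emph{Publ. Math. IH\'ES} 50 (1979), 27--58.

\bibitem{STV03} B.~Saussol, S.~Troubetzkoy and S.~Vaienti, Recurrence and Lyapunov exponents, \emph{Mosc. Math. J.} 3 (2003), 189--203.

\bibitem{St89} J.~M. Steele, Kingman's subadditive ergodic theorem, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 25 (1989), 93--98.

\bibitem{Va12} P.~Varandas, Non-uniform specification and large deviations for weak Gibbs measures, \emph{J. Stat. Phys.} 146 (2012), 330--358.

\end{thebibliography}

\end{document}
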